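\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Lifting curves over invariants by Rolle's theorem]
{Lifting curves over invariants of finite groups\\ by Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kriegl, Losik, Michor, and Rainer proved that a $C^k$-curve in the orbit space
of a real orthogonal representation of a finite group has a differentiable lift
with locally bounded derivative, for an explicit $k$. We give an elementary
proof with the same $k$. The hard ingredient of their proof, Bronshtein's
theorem on polynomials with real roots, is obtained in a few lines by applying
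Rolle's theorem along a tangent line to one of the roots. The same argument
shows that the lift is $C^1$. Twice differentiable lifts and the case of polar
representations follow.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act orthogonally on a finite dimensional Euclidean space
$V$. A minimal system $\sigma=(\sigma_1,\dots,\sigma_n)$ of homogeneous
generators of $\R[V]^G$ identifies the orbit space $V/G$ with
$\sigma(V)\subseteq\R^n$. Given a curve $c$ in $\sigma(V)$ with some degree of
smoothness in $\R^n$, one asks how regular a \emph{lift} of $c$ can be, that is,
a curve $\bar c$ in $V$ with $\sigma\circ\bar c=c$.

The question goes back to \cite{AKLM}, where it is posed for compact Lie groups.
Let $d$ be the largest degree of the $\sigma_i$. By \cite{KLMR2} and
\cite[2.4]{KLMR3}, curves of class $C^d$ have differentiable lifts. The main
theorem of Kriegl, Losik, Michor, and Rainer \cite[8.1]{KLMR3} says that curves
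of class $C^k$ have differentiable lifts with locally bounded derivative, where
\begin{equation}\label{k}
k=\max\{d,\ |G|/|G_{v_1}|,\dots,|G|/|G_{v_l}|\}.
\end{equation}
Here $V=V_1\oplus\dots\oplus V_l$ is a decomposition into irreducible subspaces,
and $v_i\in V_i\setminus\{0\}$ has an isotropy group $G_{v_i}$ of largest
possible order. They deduced $C^1$-lifts for $C^{k+d}$-curves and twice
differentiable lifts for $C^{k+2d}$-curves. These two hypotheses were lowered to
$C^k$ and $C^{k+d}$ in \cite{Add}, by means of a theorem of Colombini, Orr\`u,
and Pernazza \cite{COP}.

For the symmetric group permuting coordinates, to lift a curve is to
parameterize the roots of a curve of monic polynomials whose roots are all real.
In this case the bound on the derivative is Bronshtein's theorem \cite{Br}. It
carries the difficulty of \cite[8.1]{KLMR3}, where it is quoted. Other proofs of
it are due to Wakabayashi \cite{Wa}, Parusi\'nski and Rainer \cite{PR1}, and
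M\'etivier \cite{Me}; see also the survey \cite{PR3}. The simplest earlier ones
we know, \cite{PR1} and \cite{Me}, use induction on the degree. In \cite{PR1} the
polynomial is rescaled and split into factors, and estimates for all derivatives
of the coefficients are passed on to the factors by Glaeser's inequality and
interpolation. The method was extended to representations in \cite{PR2}.

In this note we replace all of that by a count of zeros. Let $P(t,y)$ be monic of
degree $m$ in $y$, with real differentiable roots. A steep tangent line to the
graph of one root meets the graphs of all $m$ roots, and it meets one of them
doubly. So $P$ has $m+1$ zeros on this line, and its $m$-th derivative along the
line vanishes somewhere. That is a monic equation for the slope with bounded
coefficients. Hence the slope is bounded.

This argument and the main theorem make up section \ref{secB}, which is all that
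a reader who grants the differentiable lifts of \cite{KLMR2} needs. To be
self-contained we construct these lifts in sections \ref{secprel} and
\ref{secdiff}. The same count, applied to the roots through one point, gives
$C^1$-lifts of $C^k$-curves (section \ref{secC1}). Twice differentiable lifts of
$C^{k+d}$-curves (section \ref{sectwice}) then need no new gluing argument. Polar
representations are treated in section \ref{secpolar}. Thus we obtain the lifting
theorems of \cite{KLMR3} in the stronger form of \cite{Add}. For finite groups
we use only calculus and the finite generation of invariants.

The statements are known, and several steps are borrowed. The passage from a
representation to polynomials in \ref{main} is that of \cite[8.1]{KLMR3}.
Section \ref{secdiff} streamlines the construction of \cite{KLMR2} for finite
groups, and the local step in \ref{twice} is that of \cite[5.1]{KLMR3}.
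Intersecting the sheets of a polynomial with lines is a classical theme in
G\aa rding's theory of hyperbolic polynomials \cite{Ga}. Our contribution is
lemma \ref{rolle} with its two applications, \ref{bron} and \ref{rootsC1}; we
know of no earlier proof of these theorems along such lines. We do not recover
the results of \cite{PR2}, where $k$ is replaced by $d$ and where Lipschitz and
$C^1$-lifts are found for all compact Lie groups.

\section{Preliminaries}\label{secprel}

\subsection{The setting}\label{setting}
Until section \ref{secpolar} the group $G$ is finite, and $V,\sigma,d$ are as
above. Curves are defined on an open interval $I\subseteq\R$. For $v\in V$ the
invariant polynomial
\[
f_v(z)=\prod_{g\in G}\|z-g.v\|^2
\]
vanishes exactly on $G.v$, so invariants separate orbits. Lifts are not assumed
continuous unless we say so. If $c$ is $C^p$ and $\bar c$ is any lift, then
$f\circ\bar c$ is $C^p$ for each $f\in\R[V]^G$, being a polynomial in $c$.

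If $d=1$, then $v$ and its average over $G$ have the same image under $\sigma$.
So the action is trivial, $\sigma$ is a linear isomorphism, and all our lifting
statements are obvious. In the proofs we therefore assume $d\ge2$.

\subsection{The integer $k$}\label{intk}
From now on $k$ is any integer such that
\begin{equation}\label{K}
k\ge d,\quad\text{and $V$ is spanned by vectors whose orbits have at most $k$
points.}
\end{equation}
The integer \eqref{k} qualifies, since the orbit $G.v_i$ has $|G|/|G_{v_i}|$
points and spans the irreducible space $V_i$.

\subsection{Division by powers of $t$}\label{div}
Let $F$ be $C^p$ near $0$, let $e\le p$, and suppose $F(t)=O(|t|^e)$. By Taylor's
formula with integral remainder, $F(0)=\dots=F^{(e-1)}(0)=0$, and $t^{-e}F(t)$
extends to a $C^{p-e}$-function with value $F^{(e)}(0)/e!$ at $0$.

\subsection{Isotropy groups}\label{slice}
We need the following elementary case of the slice theorem. Part (2) and its
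proof are essentially \cite[2.4]{KLMR3}.

\begin{lemma*}
Let $v\in V$.
\begin{enumerate}
\item For each $h\in\R[V]^{G_v}$ there is a smooth function $\Phi$ near
$\sigma(v)$ in $\R^n$ such that $h(w)=\Phi(\sigma(v+w))$ for $w$ near $0$.
\item $\R[V]^{G_v}$ is generated by homogeneous polynomials of degree at most
$d$.
\end{enumerate}
\end{lemma*}

\begin{proof}
(1) We may assume that $h(g.v-v)\ne h(0)$ for all $g\notin G_v$. Indeed, for
large $N$ both $h+N\|\cdot\|^2$ and $N\|\cdot\|^2$ have this property, and $h$ is
their difference. The product
\[
\prod_{G_vg\,\in\, G_v\backslash G}\bigl(y-h(g.z-v)\bigr)
\]
is well defined and $G$-invariant in $z$, so it is a polynomial in $\sigma(z)$
and $y$. It has the root $y=h(z-v)$, which is simple for $z=v$. The implicit
function theorem provides $\Phi$.

(2) Let $A$ be the graded algebra generated by the homogeneous $G_v$-invariants
of degree at most $d$. It contains the polynomials $w\mapsto\sigma_i(v+w)$. Let
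$h\in\R[V]^{G_v}$ be homogeneous of degree $e$. Replacing $\Phi$ in (1) by its
Taylor polynomial of order $e$, we find $a\in A$ with
$h(w)=a(w)+O(\|w\|^{e+1})$. So $h$ is a homogeneous component of $a$, and
$h\in A$.
\end{proof}

\section{Differentiable lifts}\label{secdiff}

\begin{proposition}\label{point}
Let $c:I\to\sigma(V)$ be $C^d$ and $t_0\in I$. Then $c$ has a lift which is
differentiable at $t_0$.
\end{proposition}

\begin{proof}
Let $t_0=0$ and fix $v\in\sigma^{-1}(c(0))$. Let $\bar c(t)$ be a point of the
orbit $\sigma^{-1}(c(t))$ nearest to $v$. Then
$\|\bar c(t)-v\|^{2|G|}\le f_v(\bar c(t))\to0$ as $t\to0$. By lemma
\ref{slice}(1), $h(\bar c(t)-v)$ is $C^d$ near $0$ for every
$h\in\R[V]^{G_v}$. In particular $\|\bar c(t)-v\|^2$ is a non-negative
$C^2$-function vanishing at $0$, hence $O(t^2)$. So $z(t)=(\bar c(t)-v)/t$ is
bounded near $0$.

If $h$ is homogeneous of degree $e\le d$, then
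$h(z(t))=t^{-e}h(\bar c(t)-v)$ converges as $t\to0$, by \ref{div}. These $h$
separate the orbits of $G_v$, by lemma \ref{slice}(2). So all accumulation points
of $z(t)$ as $t\to0$ lie in one orbit $G_v.w$, and we can choose $g(t)\in G_v$
with $g(t).z(t)\to w$. The lift $g(t).\bar c(t)=v+t\,g(t).z(t)$ has derivative
$w$ at $0$.
\end{proof}

For the next two statements let $W$ be any finite dimensional orthogonal
representation of $G$. Call two maps $\alpha,\beta:I\to W$ \emph{equivalent} if
$\beta(t)\in G.\alpha(t)$ for all $t$.

\begin{lemma}\label{match}
If $\alpha$ and $\beta$ are equivalent and both differentiable at $t_0$, then
some $g\in G$ satisfies $\beta(t_0)=g.\alpha(t_0)$ and
$\beta'(t_0)=g.\alpha'(t_0)$.
\end{lemma}

\begin{proof}
As $G$ is finite, one $g$ satisfies $\beta(t_\nu)=g.\alpha(t_\nu)$ along a
sequence $t_\nu\to t_0$, $t_\nu\ne t_0$. Pass to the limit in the values, and
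then in the difference quotients.
\end{proof}

\begin{proposition}\label{glue}
Let $\alpha:I\to W$. Suppose that for each $t_0\in I$ some map equivalent to
$\alpha$ near $t_0$ is differentiable at $t_0$. Then $\alpha$ is equivalent to a
differentiable map.
\end{proposition}

\begin{proof}
By a \emph{solution} on a subinterval we mean a differentiable map equivalent to
$\alpha$ there. If solutions exist near every point of an open interval, then one
exists on the whole interval. To see this, cut the interval into a locally finite
chain of compact pieces, each in the domain of a solution. Starting from one
piece and moving outwards, match values and derivatives at the cuts by lemma
\ref{match}.

We use induction on $|G|$. Equivalent maps have the same component in $W^G$, so
this component of $\alpha$ is differentiable, and we may assume $W^G=\{0\}$. This
also settles the case $|G|=1$. Since $\|\alpha\|$ is continuous,
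$Z=\alpha^{-1}(0)$ is closed in $I$. Let $E$ be the set of its accumulation
points in $I$. Fix $t_0\in I$, and let $\beta$ be equivalent to $\alpha$ near
$t_0$ and differentiable at $t_0$.

\emph{Case $t_0\notin Z$.} Then $v=\beta(t_0)\ne0$, so $G_v\ne G$. Choose an open
ball $B$ around $v$ with $g.B\cap B=\emptyset$ for $g\notin G_v$, and an open
interval $J\ni t_0$ with $\beta(J)\subseteq B$. For $t_1\in J$ take $\gamma$
equivalent to $\alpha$ near $t_1$ and differentiable at $t_1$. We may assume
$\gamma(t_1)=\beta(t_1)$. For $t$ near $t_1$ we then have $\gamma(t)\in B$, hence
$\gamma(t)\in G_v.\beta(t)$. So the induction hypothesis applies to $G_v$ and
$\beta|_J$, and gives a solution on $J$.

\emph{Case $t_0\in Z\setminus E$.} By the first case there are solutions
$\gamma_-$ and $\gamma_+$ on open intervals adjacent to $t_0$ on the left and on
the right. Each quotient $\gamma_\pm(t)/(t-t_0)$ is continuous and approaches the
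finite set $G.\beta'(t_0)$ as $t\to t_0$, so it converges to a point of this set.
After applying an element of $G$ to $\gamma_+$ the two limits agree. With the
value $0$ at $t_0$ we get a solution near $t_0$.

\emph{Case $t_0\in E$.} Then $\beta(t_0)=\beta'(t_0)=0$, so
$\|\alpha(t)\|=o(|t-t_0|)$. Hence every map equivalent to $\alpha$ is
differentiable at $t_0$.

The first two cases give a solution on each component of $I\setminus E$. Extended
by $0$ on $E$, these form a solution on $I$, by the third case.
\end{proof}

Propositions \ref{point} and \ref{glue} together yield the theorem of
\cite{KLMR2} for finite groups.

\begin{corollary}\label{diff}
Every $C^d$-curve $c:I\to\sigma(V)$ has a differentiable lift $I\to V$. \qed
\end{corollary}

\section{Locally bounded derivatives}\label{secB}

In \ref{rolle}, \ref{bron}, and \ref{rootsC1} we consider differentiable functions
$x_1,\dots,x_m:I\to\R$ such that the coefficients of the polynomial in $y$
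\[
P(t,y)=\prod_{j=1}^m\bigl(y-x_j(t)\bigr)
\]
are $C^m$-functions of $t$.

\begin{lemma}\label{rolle}
Let $J\subseteq I$ be a compact interval and $t_1\in J$. Put $\lambda=x_1'(t_1)$
and $\ell(t)=x_1(t_1)+\lambda(t-t_1)$. Let $1\le r\le m$, and suppose that each of
$\ell-x_1,\dots,\ell-x_r$ has a zero in $J$. Then
\[
\bigl((\partial_t+\lambda\partial_y)^rP\bigr)(s,\ell(s))=0
\qquad\text{for some } s\in J.
\]
\end{lemma}

\begin{proof}
The function $\varphi(t)=P(t,\ell(t))=\prod_j(\ell(t)-x_j(t))$ is $C^m$, and we
have to find a zero of $\varphi^{(r)}$ in $J$. For $2\le j\le r$ choose a zero
$t_j\in J$ of $\ell-x_j$. Suppose that a point $s$ occurs $\mu$ times in the list
$t_1,\dots,t_r$. The $\mu$ corresponding factors are differentiable and vanish at
$s$, so $\varphi(t)=O(|t-s|^\mu)$. By \ref{div}, $\varphi$ has a zero of
multiplicity at least $\mu$ at $s$. If $s=t_1$, then the first factor is
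$o(|t-s|)$, so $\varphi(t)=o(|t-s|^\mu)$ and $\varphi^{(\mu)}(s)=0$ as well. Thus
$\varphi$ has at least $r+1$ zeros in $J$, counted with multiplicity. Apply
Rolle's theorem $r$ times.
\end{proof}

\begin{theorem}[Bronshtein]\label{bron}
The derivatives $x_j'$ are locally bounded. More precisely, let $K$ be compact,
let $\delta>0$ be such that $L=K+[-\delta,\delta]\subseteq I$, and let $R>0$ bound
all $|x_j|$ on $L$. Then $|x_j'|\le\max\{1,2R/\delta,M\}$ on $K$, where
\[
M=\max_{L\times[-3R,3R]}\ \sum_{i=1}^m
\frac{|\partial_t^i\partial_y^{m-i}P|}{i!\,(m-i)!}.
\]
\end{theorem}

\begin{proof}
It suffices to consider $j=1$. Let $t_1\in K$, let $\lambda$ and $\ell$ be as in
lemma \ref{rolle}, and assume $|\lambda|>\max\{1,2R/\delta\}$. On
$J=\{t:|t-t_1|\le2R/|\lambda|\}\subseteq L$ the function $\ell$ runs between
$x_1(t_1)-2R\le-R$ and $x_1(t_1)+2R\ge R$. So every $\ell-x_j$ has a zero in $J$,
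and lemma \ref{rolle} applies with $r=m$. Since $\partial_y^mP=m!$, we obtain
\[
\lambda^m+\sum_{i=1}^m
\frac{\partial_t^i\partial_y^{m-i}P}{i!\,(m-i)!}\,\lambda^{m-i}=0
\]
at some point of $L\times[-3R,3R]$. Hence $|\lambda|^m\le M|\lambda|^{m-1}$.
\end{proof}

We can now prove the main theorem, \cite[8.1]{KLMR3}.

\begin{theorem}\label{main}
Let $G\to O(V)$ be a real finite dimensional orthogonal representation of a
finite group, and let $k$ be given by \eqref{k} or, more generally, satisfy
\eqref{K}. Then every $C^k$-curve $c:I\to\sigma(V)$ has a differentiable lift
$\bar c:I\to V$, and every such lift has locally bounded derivative.
\end{theorem}

\begin{proof}
A differentiable lift $\bar c$ exists by corollary \ref{diff}, since $k\ge d$.
Let $\{u_1,\dots,u_m\}$ be an orbit with $m\le k$ points. The coefficients of
$\prod_j(y-\langle u_j|z\rangle)$ are $G$-invariant polynomials in $z$. Therefore
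\begin{equation}\label{P}
P(t,y)=\prod_{j=1}^m\bigl(y-\langle u_j|\bar c(t)\rangle\bigr)
\end{equation}
has coefficients of class $C^k$. By theorem \ref{bron}, the functions
$\langle u_j|\bar c'\rangle$ are locally bounded. Such vectors $u_j$ span $V$, so
$\bar c'$ is locally bounded.
\end{proof}

\section{$C^1$-lifts}\label{secC1}

We return to $x_1,\dots,x_m$ and $P$ as in section \ref{secB}. The next result is
due to \cite{COP}.

\begin{theorem}\label{rootsC1}
The functions $x_j$ are $C^1$.
\end{theorem}

\begin{proof}
Suppose that $x_1'$ is discontinuous at some point, say $0$. By Darboux's theorem
there is a whole interval of values which $x_1'$ takes arbitrarily near $0$.
Choose such a value $\lambda$ different from $x_1'(0),\dots,x_m'(0)$, and choose
$s_\nu\to0$ with $x_1'(s_\nu)=\lambda$. The tangent lines
$\ell_\nu(t)=x_1(s_\nu)+\lambda(t-s_\nu)$ converge uniformly to
$\ell(t)=x_1(0)+\lambda t$.

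Number the roots so that $x_j(0)=x_1(0)$ exactly for $j\le r$. For these $j$ we
have $\ell(t)-x_j(t)=(\lambda-x_j'(0))t+o(t)$. Hence
$P(t,\ell(t))=\kappa t^r+o(t^r)$ with $\kappa\ne0$. So the continuous function
$D=(\partial_t+\lambda\partial_y)^rP$ satisfies $D(0,x_1(0))=r!\,\kappa\ne0$.

On the other hand, fix a small $\delta>0$. For $j\le r$ the function $\ell-x_j$
has opposite signs at $-\delta$ and $\delta$, and so has $\ell_\nu-x_j$ for large
$\nu$. By lemma \ref{rolle}, $D$ then vanishes at a point $(s,\ell_\nu(s))$ with
$|s|\le\delta$. Thus $D$ has zeros arbitrarily near $(0,x_1(0))$, a contradiction.
\end{proof}

\begin{theorem}\label{C1}
Under the assumptions of theorem \ref{main}, every differentiable lift of $c$ is
$C^1$.
\end{theorem}

\begin{proof}
Apply theorem \ref{rootsC1} to the polynomials \eqref{P}.
\end{proof}

\section{Twice differentiable lifts}\label{sectwice}

\begin{theorem}\label{twice}
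Let $G$, $V$, and $k$ be as in theorem \ref{main}. Then every $C^{k+d}$-curve
$c:I\to\sigma(V)$ has a twice differentiable lift $I\to V$.
\end{theorem}

\begin{proof}
Let $\bar c$ be a $C^1$-lift. We claim that near any $t_0\in I$ there is a
$C^1$-lift $\beta$ with $\beta'$ differentiable at $t_0$. Let $t_0=0$ and
$v=\bar c(0)$, and write $\bar c(t)=v+t\,z(t)$ with $z$ continuous. If
$h\in\R[V]^{G_v}$ is homogeneous of degree $e\le d$, then
$h(z(t))=t^{-e}h(\bar c(t)-v)$ is $C^k$ near $0$, by lemma \ref{slice}(1) and
\ref{div}. By lemma \ref{slice}(2), $z$ therefore projects to a $C^k$-curve in
$V/G_v$ near $0$, and \eqref{K} holds for $G_v$ with the same $k$. Theorems
\ref{main} and \ref{C1} give a $C^1$-curve $\zeta$ near $0$ with
$\zeta(t)\in G_v.z(t)$. Then $\beta(t)=v+t\,\zeta(t)$ is a $C^1$-lift of $c$, and
$\beta'(t)=\zeta(t)+t\,\zeta'(t)$ is differentiable at $0$. This proves the claim.

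By lemma \ref{match}, $(\beta,\beta')$ and $(\bar c,\bar c')$ are equivalent near
$t_0$ as maps into $V\oplus V$. So proposition \ref{glue}, with $W=V\oplus V$,
gives a differentiable map $(\gamma,\eta):I\to V\oplus V$ equivalent to
$(\bar c,\bar c')$. In particular $\gamma$ is a lift of $c$. At any $t_0$, lemma
\ref{match} applied to $(\beta,\beta')$ and $(\gamma,\eta)$ yields one $g\in G$
with both $\eta(t_0)=g.\beta'(t_0)$ and $\gamma'(t_0)=g.\beta'(t_0)$. Hence
$\gamma'=\eta$, which is differentiable.
\end{proof}

\section{Polar representations}\label{secpolar}

Now let $G$ be a compact Lie group and let $G\to O(V)$ be \emph{polar}: some
linear subspace $\Sigma$, a \emph{section}, meets all orbits and is orthogonal to
them wherever it meets them. The elements of $G$ preserving $\Sigma$ induce a
finite group $W(\Sigma)\subseteq O(\Sigma)$. By the restriction theorem of Dadok
and Kac \cite{DK} and Terng \cite{Te}, the map $f\mapsto f|_\Sigma$ is an
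isomorphism $\R[V]^G\to\R[\Sigma]^{W(\Sigma)}$.

\begin{corollary}
Let $d$ and $k$ be the integers associated with the action of $W(\Sigma)$ on
$\Sigma$. Every $C^k$-curve in $\sigma(V)$ has a global $C^1$-lift, and every
$C^{k+d}$-curve has a global twice differentiable lift. Both can be chosen
orthogonal to the orbits they meet.
\end{corollary}

\begin{proof}
The components of $\sigma|_\Sigma$ are a minimal system of homogeneous generators
of $\R[\Sigma]^{W(\Sigma)}$, and $\sigma(\Sigma)=\sigma(V)$. Theorems \ref{main},
\ref{C1}, and \ref{twice} provide lifts with values in $\Sigma$, and such lifts
are orthogonal to the orbits.
\end{proof}

\end{document}
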